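# A short elementary proof of the sharp upper bound for the Frobenius number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hu, Mao and Zhang recently proved that the Frobenius number of coprime integers $0<a_1<\dots<a_n$ is at most $a_{n-1}\lceil a_n/(n-1)\rceil-a_n-1$. Their proof uses the addition theorems of Kneser and of Kemperman–Scherk. We give a shorter proof that uses neither theorem and quotes no other result. It also yields a stronger bound.

## 1. Introduction

Let $n\ge2$, and let $0<a_1<\dots<a_n$ be integers with $\gcd(a_1,\dots,a_n)=1$. Let $S$ be the set of their nonnegative integer combinations. The *Frobenius number* $F$ is the largest integer not in $S$.

### Previous results

Erdős and Graham [4] used Kneser's addition theorem [6] to prove $F\le 2a_{n-1}\lfloor a_n/n\rfloor-a_n$. Dixmier [3] settled a conjecture of theirs by proving bounds that imply $F\le a_n^2/(n-1)$. Lev [7] and Hamidoune [5] gave further proofs and refinements. In October 2026, Chen, Hu, Mao and Zhang [1] removed the factor $2$ from the Erdős–Graham bound while keeping the dependence on $a_{n-1}$.

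**Theorem 1** (Chen–Hu–Mao–Zhang).
$$F\le a_{n-1}\left\lceil\frac{a_n}{n-1}\right\rceil-a_n-1 .$$

They also showed that equality holds infinitely often for each $n\ge3$.

Their proof of Theorem 1 is the only earlier one I know. It has three stages.

1. Kneser's theorem is applied to an iterated sumset modulo $a_n$, and again in the quotient by the stabilizer of that sumset.
2. Representations are lifted from the quotient. The number of extra summands is balanced against an estimate for the least generator in each coset. This gives the bound without the final $-1$.
3. A separate zero-sum argument, based on the Kemperman–Scherk theorem, supplies the $-1$.

### What is new

We replace all three stages by one lemma, proved from scratch. It says that the Cauchy–Davenport inequality holds for every modulus, provided that one set generates the group and the other is closed under the additions that do not wrap around.

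By the lemma, an interval of length $a_n$ that meets $S$ either gains at least $n-1$ elements of $S$ or becomes full when it is moved $a_{n-1}$ places to the right. Theorem 1 follows by iteration, and the $-1$ needs no separate argument. In fact we obtain the following refinement.

**Theorem 2.** Put $a_0=0$, and write $a_n-1=q(n-1)+s$ with integers $q\ge 0$ and $0\le s\le n-2$. Then
$$F\le q\,a_{n-1}+a_s-a_n .$$

Theorem 2 implies Theorem 1, because $q+1=\lceil a_n/(n-1)\rceil$ and $a_s\le a_{n-1}-1$.

Two of the ideas used are classical. Counting elements of $S$ in intervals of length $a_n$ is due to Dixmier [3]; see also Lev [7]. The deletion step in the lemma is the transform from Davenport's proof of the Cauchy–Davenport theorem [2]. For a composite modulus this transform can stall at a nontrivial subgroup. The new point is that, after a suitable first move, the order of the integers supplies the elements still needed when it stalls.

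Sections 2 and 3 contain the whole proof.

## 2. The lemma

We identify $\mathbb Z_m$ with $\{0,1,\dots,m-1\}$. Sums in this section are taken in $\mathbb Z_m$, except in inequalities, where they are sums of integers.

**Lemma.** Let $X,A\subseteq\mathbb Z_m$ be nonempty, and let $A$ generate $\mathbb Z_m$. Suppose that
$$x\in X,\quad u\in A,\quad x+u<m\quad\Longrightarrow\quad x+u\in X. \tag{C}$$
Then $|X+A|\ge\min\{m,\ |X|+|A|-1\}$.

*Proof.* Assume $X+A\ne\mathbb Z_m$. Since $A$ generates $\mathbb Z_m$, the set $X+A$ is not closed under adding elements of $A$. So we can fix $x_0\in X$ and $a,a'\in A$ with
$$z_0=x_0+a+a'\notin X+A .$$

**Step 1: Davenport's transform.** Start with $B=A$ and $Y=X+A$. For $z\notin Y$, the *move at $z$* is the following operation: simultaneously for all $u\in B$ with $z+a-u\in Y$, delete $u$ from $B$ and delete $z+a-u$ from $Y$. Every move preserves the three properties
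$$a\in B,\qquad |Y|-|B|=|X+A|-|A|,\qquad X+B\subseteq Y. \tag{1}$$
The first is preserved because $z\notin Y$, and the second because deletions come in pairs. For the third, suppose that $x+v$ is deleted from $Y$, where $x\in X$ and $v\in B$. Then $x+v=z+a-u$ for some $u\in B$. Hence $z+a-v=x+u\in Y$, so the same move deletes $v$ from $B$.

Make the first move at $z_0$. After it, $Y$ does not contain $z_0+a-a'=x_0+2a$. Then keep making moves that delete something until none is left. At that point the complement of $Y$ is closed under adding $a-u$ for each $u\in B$. So $Y$ is a union of cosets of the subgroup $H$ generated by these differences, and
$$B\subseteq a+H,\qquad X+a+H\subseteq Y,\qquad x_0+2a\notin Y. \tag{2}$$

**Step 2: using the order.** The last two parts of (2) give $x_0+a\notin X+H$. Thus the coset $x_0+a+H$ is disjoint from $X$.

Let $x$ be the least element of $X\cap(x_0+H)$, and let $v$ be the least element of $B$. Their sum lies in $x_0+a+H$ and so is not in $X$. By (C), $x+v\ge m$. For every $u\in B\setminus\{v\}$ we have $v<u<m$, and therefore
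$$0<x+v-u<x .$$
These $|B|-1$ distinct elements $x+v-u$ lie in $x+H=x_0+H$. By the minimality of $x$, none of them lies in $X$. Together with (2), this gives
$$|Y|\ge|X+H|\ge|X|+|B|-1 .$$
By (1), $|X+A|=|Y|-|B|+|A|\ge|X|+|A|-1$. $\qquad\blacksquare$

## 3. Proof of Theorems 1 and 2

Put $m=a_n$, $b=a_{n-1}$ and $A=\{0,a_1,\dots,a_{n-1}\}$. The set $A$ has $n$ elements and generates $\mathbb Z_m$. For an integer $t\ge0$, let $N(t)\ge 1$ be the number of residue classes modulo $m$ that meet $S\cap[0,t]$. Since $S$ is closed under adding $m$,
$$N(t)=|S\cap(t-m,\,t]| .$$

Let $X=\{x: 0\le x<m,\ t-m+1+x\in S\}$. Then $|X|=N(t)$, and (C) holds because $S$ is closed under adding elements of $A$. The integers $t-m+1+x+u$ with $x\in X$ and $u\in A$ all lie in $S\cap[0,t+b]$. By the Lemma they meet at least $\min\{m,|X|+n-1\}$ residue classes. Hence
$$N(t+b)\ge\min\{m,\ N(t)+n-1\}. \tag{3}$$

The elements $a_0,\dots,a_s$ show that $N(a_s)\ge s+1$. Applying (3) $q$ times gives
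$$N(a_s+qb)\ge\min\{m,\ s+1+q(n-1)\}=m .$$
So $S$ contains the $m$ consecutive integers ending at $a_s+qb$, and hence all larger integers. Therefore
$$F\le qb+a_s-m\le (q+1)b-m-1=a_{n-1}\left\lceil\frac{a_n}{n-1}\right\rceil-a_n-1 .\qquad\blacksquare$$

## 4. Remarks

Nothing in this section is needed for the proof above.

**Sharpness.** Let $n\ge3$, $d\ge2$ and $c>(n-2)d$, with $\gcd(c,d)=1$. Take the $n$ generators $d,2d,\dots,(n-1)d$ and $c$. The least elements of $S$ in the residue classes modulo $d$ are $0,c,\dots,(d-1)c$, so $F=(d-1)c-d$. Theorem 2 is an equality for all these sets:

- If $c>(n-1)d$, then $a_n=c$ and $a_i=id$ for $i<n$. The bound is $(c-1)d-c=F$.
- If $c<(n-1)d$, then $a_{n-1}=c$, $a_n=(n-1)d$, $q=d-1$ and $a_s=(n-2)d$. The bound is $(d-1)c-d=F$.

When $c=(n-2)d+1$ we also have $a_s=a_{n-1}-1$, so Theorem 1 is an equality too. This is the extremal family of [1].

**Dixmier's estimates.** Starting (3) from $N(0)=1$ and using $N(jm)\ge N(jb)$ gives
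$$|S\cap((j-1)a_n,\ ja_n]|\ge\min\{a_n,\ j(n-1)+1\}\qquad(j\ge1),$$
which is Dixmier's density theorem [3]. Theorem 2 also gives $F<q\,a_{n-1}<a_n^2/(n-1)$. Thus both results follow without Kneser's theorem.

**If Kneser's theorem is granted.** A reader who accepts Kneser's theorem, as [1] does, can replace the proof of the Lemma by one paragraph. The theorem states that $|X+A|\ge|X+K|+|A+K|-|K|$, where $K=\{g\in\mathbb Z_m:X+A+g=X+A\}$.

Suppose $|X+A|\le|X|+|A|-2$. Then $(X+K)\setminus X$ and $(A+K)\setminus A$ have at most $|K|-2$ elements in total. So if $X'$ and $A'$ are nonempty intersections of $X$ and $A$ with cosets of $K$, then $|X'|+|A'|\ge|K|+2$. As sets of integers, $X'$ and $A'$ have at least $|X'|+|A'|-1>|K|$ distinct sums. These sums lie in $[0,2m)$ and reduce to a single coset of $K$, so at most $|K|$ of them lie in $[m,2m)$. One of them is therefore less than $m$, and it belongs to $X$ by (C). Thus $X+K$ is closed under adding elements of $A$. Hence $X+K=\mathbb Z_m$, and $X+A=X+K+A=\mathbb Z_m$.

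## References

1. L. Chen, T. Hu, Y. Mao and G. Zhang, *A sharp upper bound for the Frobenius number*, arXiv:2610.32219 (2026).
2. H. Davenport, *On the addition of residue classes*, J. London Math. Soc. **10** (1935), 30–32.
3. J. Dixmier, *Proof of a conjecture by Erdős and Graham concerning the problem of Frobenius*, J. Number Theory **34** (1990), 198–209.
4. P. Erdős and R. L. Graham, *On a linear diophantine problem of Frobenius*, Acta Arith. **21** (1972), 399–408.
5. Y. O. Hamidoune, *On the Diophantine Frobenius problem*, Portugal. Math. **55** (1998), 425–449.
6. M. Kneser, *Abschätzung der asymptotischen Dichte von Summenmengen*, Math. Z. **58** (1953), 459–484.
7. V. F. Lev, *Structure theorem for multiple addition and the Frobenius problem*, J. Number Theory **58** (1996), 79–88.
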